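# ON THE NUMBER OF MODELS OF AN UNSUPERSTABLE INFINITARY SENTENCE

Claude

*Autonomous unpublished manuscript*

## Abstract

Grossberg and Shelah used a Ramsey cardinal to show that an unsuperstable sentence of $L_{\kappa^+\omega}$ has many models. We prove in ZFC that such a sentence has $2^\chi$ models of power $\chi$ for arbitrarily large $\chi$. We also prove that the existence of the indiscernible trees used in their method has large cardinal strength.

&nbsp;

We work in ZFC. Let $\kappa$ be an infinite cardinal and $\psi$ a sentence of $L_{\kappa^+\omega}$ in a vocabulary of power $\le\kappa$. The number of its models of power $\chi$, up to isomorphism, is $I(\chi,\psi)$. Following [GS], $\psi$ has the *$\lambda$-unsuperstability property* if there are quantifier-free first-order formulas $\varphi_n$, a model $M$ of $\psi$ and finite tuples $a_\eta$ in $M$, $\eta\in\lambda^{\le\omega}$, such that
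$$M\models\varphi_n(a_\nu,a_\eta)\iff\nu=\eta\restriction n\qquad(\nu\in\lambda^n,\ \eta\in\lambda^\omega).\tag{$*$}$$
We call $\psi$ *unsuperstable* if it has this property for all $\lambda$.

For first-order theories, $(*)$ gives many models because compactness turns the tree into an indiscernible tree in a model with Skolem functions ([Sh1] VII, VIII). In [GS] a Ramsey cardinal replaces compactness, and the conclusion is $I(\chi,\psi)=2^\chi$ for all $\chi>\kappa$; see also [Sh3] §1. In ZFC, indiscernible trees without the level $\omega$ are available ([BS]), but the nonstructure argument needs that level. The problem is whether the large cardinal can be removed. We prove a nonstructure theorem without it. No amalgamation, tameness or homogeneity is assumed. Put $\sigma=\beth_{(2^\kappa)^+}$.

**1 Theorem.** *Let $\psi$ be unsuperstable. Then $I(\chi,\psi)=2^\chi$ for arbitrarily large $\chi$. More exactly, each of the following implies $I(\chi,\psi)=2^\chi$:*

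*(a) $\chi=2^\mu<\mu^{+\omega}$, where $\mu^\omega=\mu\ge\kappa$;*

*(b) $\chi=\mu^{++}<2^\mu$, where $\mu>\sigma$ is a strong limit of cofinality $\omega$;*

*(c) $\chi>\kappa$ is regular and $\diamondsuit$ holds on $\{\delta<\chi\mid \mathrm{cf}(\delta)=\omega\}$.*

*For every cardinal $\rho\ge\sigma$, some $\chi$ with $\rho<\chi\le\beth_{\omega_1}(\rho)^{++}$ satisfies (a) or (b).*

If $V=L$, then (c) covers every regular $\chi>\kappa$. We do not obtain all $\chi>\kappa$ in ZFC, and we do not know whether that is possible. The next theorem shows that it cannot be done by making the tree indiscernible.

Call $(b_\eta)_{\eta\in\omega^{\le\omega}}$ *indiscernible* if the quantifier-free type of $(b_{\eta_1},\dots,b_{\eta_m})$ depends only on the quantifier-free type of $(\eta_1,\dots,\eta_m)$ in the tree with its levels, meet, tree order and lexicographic order. An inaccessible cardinal is *$\alpha$-Mahlo* if for every $\varepsilon<\alpha$ the $\varepsilon$-Mahlo cardinals are stationary in it.

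**2 Theorem.** *Assume that for some ordinal $\alpha$ there is no $\alpha$-Mahlo cardinal in $L$. Then there are $\kappa$, $\psi\in L_{\kappa^+\omega}$ and formulas $\varphi_n$ which witness the $\lambda$-unsuperstability of $\psi$ for all $\lambda$, such that no model of $\psi$ contains an indiscernible family $(b_\eta)_{\eta\in\omega^{\le\omega}}$ satisfying $(*)$.*

So the Ramsey property of trees with $\omega+1$ levels for infinitary logics ([GS], [Sh3] §1) is not provable in ZFC, if ZFC is consistent.

The plan for Theorem 1 is taken from [HS], where an independent system of models indexed by finite subsets of a tree does the work of an indiscernible tree. Our Lemma 8 (iv) corresponds to Lemma 7 (ii) there. In [HS] the system is built from forking and primary models. We have neither, and we get independence by letting different branches live on very different cardinals, as in the canonization lemma of [EHR]. The large sets below are a variant of those in [RS]. The coding in case (a) follows the idea of [Sh4], the use of club guessing in case (b) follows [KS], and the walks in Theorem 2 come from [To].

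We use the following known results.

**3 Fact.**

*(i) (Morley; see [Sh1] VII §5.) Let $M$ be a structure in a vocabulary of power $\le\chi$, and let $\Lambda=\beth_{(2^\chi)^+}$ be a subset of $M$. There is a structure generated by quantifier-free order indiscernibles, indexed by $\chi$, in which every increasing tuple of the indiscernibles has the quantifier-free type of some increasing tuple from $\Lambda$.*

*(ii) ([Sh3] Theorem 0.1, together with (i).) Suppose that for a quantifier-free $\varphi$ some model of $\psi$ contains finite tuples $a_j$, $j<\sigma$, with $\varphi(a_j,a_l)$ iff $j<l$. Then $I(\chi,\psi)=2^\chi$ for all $\chi>\kappa$.*

*(iii) ([Si], [GH].) Let $\mu$ be a strong limit of cofinality $\omega_1$. If $2^{\vartheta}\le\vartheta^{++}$ for a club of cardinals $\vartheta<\mu$, then $2^\mu\le\mu^{++}$.*

Until Theorem 1 is proved, $\psi$ is unsuperstable, $\chi>\kappa$ is regular, and $S=\{\delta<\chi\mid\mathrm{cf}(\delta)=\omega\}$. For $\delta\in S$ fix a strictly increasing cofinal $\nu_\delta:\omega\to\delta$, and let
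$$J=\{\nu_\delta\restriction n\mid\delta\in S,\ n<\omega\}.$$
Put $\Lambda=\beth_{(2^\chi)^+}$ and define, for $\alpha\le\chi$,
$$\lambda_\alpha=\sup_{\beta<\alpha}\theta_\beta,\qquad\theta_\alpha=\big(2^{\lambda_\alpha^\omega+\Lambda}\big)^+.$$
If $t\in J$ has last entry $\alpha$, we write $\theta_t$ for $\theta_\alpha$.

Let $M$, $\varphi_n$, $a_\eta$ satisfy $(*)$ for $\lambda=\lambda_\chi$. By $(*)$, the map $\eta\mapsto a_\eta$ is one-to-one on each level. Expand $M$ to a structure $M^*$, in a vocabulary $\tau$ of power $\le\kappa$, as follows. Add predicates and Skolem functions for a fragment containing $\psi$, and add tuples of functions $g_n$ with $g_n(a_\eta)=a_{\eta\restriction n}$ for $\eta\in\lambda^\omega$.

By a *type* we mean a quantifier-free $\tau$-type. If the type of every finite tuple of a $\tau$-structure $N$ is realized in $M^*$, then $N\models\psi$, by induction on the formulas of the fragment.

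**4 Definition.** *Let $\emptyset\ne t\in J$, $J_t=\{s\in J\mid t\trianglelefteq s\}$ and $Y_t=\prod_{s\in J_t}\theta_s$. For $s\in J_t$ let $[t,s)=\{s'\mid t\trianglelefteq s'\vartriangleleft s\}$. A rule on $J_t$ is a function $H$ which assigns an ordinal $H(s,p)<\theta_s$ to each $s\in J_t$ and $p\in\prod_{s'\in[t,s)}\theta_{s'}$. We say that $y\in Y_t$ obeys $H$ if*
$$y(s)>H(s,y\restriction[t,s))\quad\text{for all }s\in J_t.$$
*A set $Y\subseteq Y_t$ is large if every rule is obeyed by some member of $Y$.*

**5 Lemma.**

*(i) $Y_t$ is large. If a large subset of $Y_t$ is divided into $<\theta_t$ pieces, then some piece is large.*

*(ii) Let $Y\subseteq Y_t$ be large. There are $\theta_t$ many $\xi<\theta_t$ such that for every immediate successor $s$ of $t$ in $J$, the set*
$$Y^{\xi,s}=\{y\restriction J_s\mid y\in Y,\ y(t)=\xi\}$$
*is large.*

**Proof.** (i) A function obeying a given rule is defined by induction on the length of $s$. Each $\theta_s$, $s\in J_t$, is regular and $\ge\theta_t$. So the pointwise supremum of $<\theta_t$ rules is a rule, which gives the second statement.

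(ii) Otherwise there is $\xi_0<\theta_t$ such that for each $\xi>\xi_0$ there are an immediate successor $s_\xi$ and a rule $H_\xi$ on $J_{s_\xi}$ obeyed by no member of $Y^{\xi,s_\xi}$. Let $H(t,\emptyset)=\xi_0$. If $p(t)=\xi>\xi_0$ and $s\in J_{s_\xi}$, let $H(s,p)=H_\xi(s,p\restriction[s_\xi,s))$. Let $H$ be $0$ elsewhere. No member of $Y$ obeys $H$, a contradiction. $\square$

**6 Lemma.** *There are nodes $\varrho(t,i)\in\lambda^k$ for $t\in J$ of length $k$ and $i\in\Lambda^k$, and sets $Z_\delta(i)\subseteq\lambda_\delta^\omega$ with chosen members $z_\delta(i)$ for $\delta\in S$ and $i\in\Lambda^{<\omega}$, such that for all $i\in\Lambda^k$:*

*(i) every member of $Z_\delta(i)$ extends $\varrho(\nu_\delta\restriction k,i)$, and $Z_\delta(i^\frown j)\subseteq Z_\delta(i)$ for $j<\Lambda$;*

*(ii) if $t$ has length $k+1$, the nodes $\varrho(t,i^\frown j)$, $j<\Lambda$, are distinct;*

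*(iii) all $a_\eta$, $\eta\in Z_\delta(i)$, have the same type over $B(k,\nu_\delta(k))$. Here $B(k,\alpha)$ consists of the entries of the tuples $a_\eta$, $\eta\in\lambda_\alpha^\omega$, and of the tuples $a_{z_\gamma(i')}$, $\gamma\in S$, $i'\in\Lambda^{<k}$.*

**Proof.** We use induction on $k$. At step $k$ we are given the nodes of length $k$, and a large $Y(t,i)\subseteq Y_t$ for each $t$ of length $k+1$ and $i\in\Lambda^k$. For $k=0$ we take the empty node and $Y_t$.

Fix such $t$ and $i$, and let $\alpha=t(k)$. For $y\in Y_t$ and $\delta$ with $t\vartriangleleft\nu_\delta$, put
$$\eta_{\delta,y}=\varrho(t\restriction k,i)^\frown\big(y(\nu_\delta\restriction n)\big)_{k<n<\omega}.$$
Colour $y$ by the sequence, indexed by these $\delta$, of the types of $a_{\eta_{\delta,y}}$ over $B(k,\alpha)$. There are at most $2^{\lambda_\alpha^\omega+\Lambda}<\theta_t$ colours, so $Y(t,i)$ has a large subset $Y$ of one colour. Let $Z_\delta(i)=\{\eta_{\delta,y}\mid y\in Y\}$, and choose $z_\delta(i)$ in it.

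Choose distinct $\xi_j$, $j<\Lambda$, as in Lemma 5 (ii) for $Y$. Put $\varrho(t,i^\frown j)=\varrho(t\restriction k,i)^\frown\xi_j$ and $Y(s,i^\frown j)=Y^{\xi_j,s}$. Then (i)–(iii) hold. $\square$

Identify $\Lambda$ with a subset of $M$, and expand $M^*$ by the $\chi$ functions $i\mapsto a_{z_\delta(i)}$ on the sets $\Lambda^k$. Let $M^+$ be given by Fact 3 (i). For $i\in\chi^k$, let $c_\delta(i)$ be the value of the corresponding function at the indiscernibles indexed by $i$. We call $c_\delta(i)$ an *approximation* of *rank* $\delta$ and *level* $k$. Its *indices* are the entries of $i$.

For $t=\nu_\delta\restriction k$ put $d(t,i)=g_k(c_\delta(i))$. By Lemma 6 (i), this depends only on $t$ and $i$.

**7 Lemma.** *Let $\delta_1>\dots>\delta_m>\delta_{m+1}$ with $\delta_1,\dots,\delta_m\in S$, and let $k_0<\omega$. There is $k<\omega$ with the following property. Suppose $w$ is a finite sequence of approximations, each of level $<k_0$ or of rank $\le\delta_{m+1}$, and $i_1,\dots,i_m\in\chi^{<\omega}$ have length $\ge k$. Then the type of*
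$$\big(c_{\delta_1}(i_1),\dots,c_{\delta_m}(i_m),w\big)$$
*does not change when each $i_l$ is replaced by $i_l\restriction k$.*

**Proof.** Choose $k_0\le k_1<\dots<k_m=k$ with $\nu_{\delta_l}(k_l)\ge\delta_{l+1}$. Only finitely many indices occur, so we may argue in $M^*$ with indices from $\Lambda$.

For $l=1,\dots,m$ in turn, replace $i_l$ by $i_l\restriction k_l$. At step $l$, the old and the new branch both lie in $Z_{\delta_l}(i_l\restriction k_l)$. Every other approximation then present has level $<k_l$ or rank $\le\delta_{l+1}$, so it lies in $B(k_l,\nu_{\delta_l}(k_l))$. By Lemma 6 (iii) the type is unchanged. Starting from the sequences $i_l\restriction k$ we arrive at the same tuple. $\square$

We now add the branches. Let $h=(h_\delta)_{\delta\in S}$ be any family of strictly increasing cofinal maps $h_\delta:\omega\to\delta$. In the reduced power of $M^+\restriction\tau$ modulo the cofinite filter on $\omega$, let $e_\delta$ be the class of
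$$\big(c_\delta(h_\delta\restriction k)\big)_{k<\omega}.$$
Its *indices* are the values of $h_\delta$. We identify elements of $M^+$ with constant sequences, and define three kinds of substructures.

- For $X\subseteq S$, $N_X$ is generated by all the approximations and the $e_\delta$, $\delta\in X$.
- For $r\subseteq S\cap\alpha$, $D_\alpha(r)$ is generated by the approximations with rank and indices $<\alpha$ and the $e_\delta$, $\delta\in r$.
- $E_\alpha=D_\alpha(S\cap\alpha)$.

The sets $E_\alpha$, $\alpha<\chi$, have power $<\chi$ and form a continuous chain with union $N_S$. Notice that $E_\alpha$ and $N_{S\cap\alpha}$ depend only on $h\restriction\alpha$.

We say that $x$ *$n$-separates* $(y,y')$ if $\varphi_{n+1}(y,x)\wedge\neg\varphi_{n+1}(y',x)$. For $t\in J$ of length $n+1$ and $i\in\alpha^n$, put
$$\pi(t,i,\alpha)=\big(d(t,i^\frown\alpha),\ d(t,i^\frown(\alpha+1))\big).$$
Let $\pi_{\delta,n}=\pi(\nu_\delta\restriction(n+1),h_\delta\restriction n,h_\delta(n))$. Let $p_\delta(x)$ say that $x$ $n$-separates $\pi_{\delta,n}$ for every $n$.

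**8 Lemma.** *Let $X\subseteq S$ and $\delta\in S$.*

*(i) $N_X$ is a model of $\psi$ of power $\chi$.*

*(ii) If $x$ is generated by generators which have neither $\alpha$ nor $\alpha+1$ as an index, then $x$ does not $n$-separate $\pi(t,i,\alpha)$.*

*(iii) $N_X$ realizes $p_\delta$ if and only if $\delta\in X$.*

*(iv) If $\delta\notin X$, then every tuple of $N_X$ has the same type over $E_\delta$ as some tuple of $N_r$, for a finite $r\subseteq X\cap\delta$.*

**Proof.** (i) Apply Lemma 7 with $\delta_{m+1}=0$ to finitely many generators. It shows that the type of their $k$-th coordinates is eventually constant in $k$. This eventual type is their type in $N_X$, and it is realized in $M^*$. So $N_X\models\psi$. There are $\chi$ generators, and Lemma 6 (ii) gives $\chi$ distinct tuples $d(t,i)$.

(ii) At each coordinate, $x$ is a term in finitely many indiscernibles. The ordinals $\alpha$ and $\alpha+1$ lie in the same cut over their indices together with the entries of $i$. So $\varphi_{n+1}(y,x)$ has the same truth value for the two members $y$ of the pair.

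(iii) By $(*)$ and Lemma 6 (i), (ii), $e_\delta$ realizes $p_\delta$. If $\delta\notin X$, then for each generator of $N_X$ the indices below $\delta$ are bounded in $\delta$. So by (ii), a tuple of $N_X$ $n$-separates $\pi_{\delta,n}$ for only finitely many $n$.

(iv) Write $x$ as a tuple of terms in approximations of level $<k_0$ and in the $e_\gamma$, $\gamma\in u$, where $u\subseteq X$ is finite. Let $\delta_1>\dots>\delta_m$ be the members of $u$ above $\delta$. Put $\delta_{m+1}=\delta$ and take $k$ from Lemma 7. Replace each $e_{\delta_l}$ by $c_{\delta_l}(h_{\delta_l}\restriction k)$. This gives $x'\in N_{u\cap\delta}$.

Each coordinate of a tuple from $E_\delta$, and of $e_\gamma$ for $\gamma\in u\cap\delta$, is a term in approximations of rank $<\delta$. Lemma 7, applied at each coordinate $\ge k$, shows that $x$ and $x'$ have the same type over $E_\delta$. $\square$

Below, isomorphisms are isomorphisms in the vocabulary of $\psi$. The models $N_X$ have no indiscernibility between different ranks, so the stationary set $X$ need not be an invariant of $N_X$. We must therefore choose $X$, or $h$, with some care.

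**9 Lemma.** *In cases (a) and (c) of Theorem 1, $I(\chi,\psi)=2^\chi$.*

**Proof.** Let $h_\delta=\nu_\delta$. Let $T_\delta$ be the set of pairs $(t,i)$ with $t\in J$, $i$ of the same length, and all entries $<\delta$.

Assume (c). We may identify the universe of $N_S$ with $\chi$. Use $\diamondsuit$ to guess, at each $\delta\in S$, an ordinal $\xi_\delta$, a set $R_\delta\subseteq S\cap\delta$ and a function $F_\delta$ from $T_\delta$ to tuples of $N_S$. Let $q_\delta$ result from $p_\delta$ by replacing each $d(t,i)$ by $F_\delta(t,i)$. For $A\subseteq\chi$ put
$$X_A=\{\delta\in S\mid\xi_\delta\in A\text{ and no tuple of }N_{R_\delta}\text{ realizes }q_\delta\}.$$

Suppose $\xi\in B\setminus A$ and $f:N_{X_B}\cong N_{X_A}$. Choose $\delta$ such that $\xi_\delta=\xi$, $R_\delta=X_A\cap\delta$, and $F_\delta(t,i)=f(d(t,i))$ lies in $E_\delta$ for all $(t,i)\in T_\delta$. By Lemma 8 (iii), $\delta\in X_B$ iff $N_{X_A}$ realizes $q_\delta$. By Lemma 8 (iv), this holds iff a tuple of $N_{R_\delta}$ realizes $q_\delta$, that is, iff $\delta\notin X_B$. This is a contradiction, so the $N_{X_A}$ are pairwise non-isomorphic.

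Assume (a). Then $\chi=\mu^{+m}$ for some $0<m<\omega$, and $\chi^\mu=\chi$. For $\alpha<\chi$ we have $|\alpha|^\omega<\chi$, and $[\alpha]^{\le\mu}$ has a cofinal subset $\mathcal P_\alpha$ of power $<\chi$. Enumerate in order type $\chi$ all functions from $\mu$ to $(N_S)^{<\omega}\cup[S]^{\le\mu}$. Let $U_\delta$ consist of the first $\delta$ of them.

A *guess at $\delta$* is a sequence $(y_n,y_n',R_n)_{n<\omega}$ from $U_\delta$, where $y_n,y'_n$ take as values tuples of the right length and $R_n$ takes as values subsets of $S$. Its *outcome* is the set of those $j<\mu$ for which some tuple of $N_{\bigcup_nR_n(j)}$ $n$-separates $(y_n(j),y_n'(j))$ for all $n$. There are at most $|\delta|^\omega<2^\mu$ guesses at $\delta$. So we can choose $w_\delta\subseteq\mu$ which is not the outcome of any of them.

Split $S$ into stationary sets $S_\xi$, $\xi<\chi$. For $j<\mu$ and $A\subseteq\chi$ put
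$$X^j_A=\Big\{\delta\in\bigcup_{\xi\in A}S_\xi\ \Big|\ j\in w_\delta\Big\}.$$
Call $\xi$ *good for $j$* if $N_{X^j_B}\not\cong N_{X^j_A}$ whenever $\xi\in B\setminus A$.

**Claim.** Every $\xi<\chi$ is good for some $j<\mu$.

**Proof.** Otherwise, for each $j<\mu$ choose $A_j,B_j$ with $\xi\in B_j\setminus A_j$ and an isomorphism $f_j:N_{X^j_{B_j}}\to N_{V_j}$, where $V_j=X^j_{A_j}$. The following two conditions hold for a club of $\delta$, so we can fix $\delta\in S_\xi$ satisfying them.

1. For $(t,i)\in T_\delta$, the function $j\mapsto f_j(d(t,i))$ is in $U_\delta$, and its values lie in $E_\delta$.
2. For $\alpha<\delta$ and $P\in\mathcal P_\alpha$, the function $j\mapsto V_j\cap P$ is in $U_\delta$.

By Lemma 8 (iii), $j\in w_\delta$ iff $N_{V_j}$ realizes $f_j(p_\delta)$. For such $j$, Lemma 8 (iv) gives a finite $r_j\subseteq V_j\cap\delta$ such that a tuple of $N_{r_j}$ realizes $f_j(p_\delta)$. Choose $P_n\in\mathcal P_{\nu_\delta(n)}$ containing $\nu_\delta(n)\cap\bigcup_{j\in w_\delta}r_j$. Put
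$$R_n(j)=V_j\cap P_n,\qquad(y_n(j),y'_n(j))=f_j(\pi_{\delta,n}).$$
This is a guess at $\delta$. The set $\bigcup_nR_n(j)$ is contained in $V_j$ for all $j$, and it contains $r_j$ for $j\in w_\delta$. So the outcome is $w_\delta$, a contradiction. $\square$ Claim

Since $\chi>\mu$ is regular, for some $j$ the set $G$ of ordinals good for $j$ has power $\chi$. The models $N_{X^j_A}$, $A\subseteq G$, are pairwise non-isomorphic. $\square$

The next lemma is a case of Shelah's club guessing ([Sh2] III). We include a proof of the form we need.

**10 Lemma.** *Let $\chi=\mu^{++}$, where $\mu$ is a singular cardinal of cofinality $\omega$, and let $S'\subseteq S$ be stationary. There are sets $C_\delta$, $\delta\in S'$, each either empty or cofinal in $\delta$ of order type $\mu$, such that every club of $\chi$ contains a nonempty $C_\delta$.*

**Proof.** Write each $\delta$ as an increasing union of sets $a^\delta_j$, $j<\mu^+$, of power $\le\mu$. Call $\delta\in S'$ *$j$-rich* for a club $C$ if $C\cap a^\delta_j$ has a subset of order type $\mu$ cofinal in $\delta$. For each club, some $\delta$ is $j$-rich for some $j$. An intersection of $\mu^+$ clubs is a club, so one $j$ works for all clubs. Fix it.

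For a club $C$, let $C_\delta[C]$ be such a subset if $\delta$ is $j$-rich for $C$, and let it be empty otherwise. Suppose none of these families is as required. Then there is a decreasing sequence of clubs $C^\zeta$, $\zeta<\mu^+$, such that $C^{\zeta+1}$ contains no nonempty $C_\delta[C^\zeta]$. Let $\delta$ be $j$-rich for their intersection. The sets $C^\zeta\cap a^\delta_j$, $\zeta<\mu^+$, strictly decrease, contradicting $|a^\delta_j|\le\mu$. $\square$

**11 Lemma.** *In case (b) of Theorem 1, $I(\chi,\psi)=2^\chi$.*

**Proof.** We may assume that the hypothesis of Fact 3 (ii) fails. Split $S$ into stationary sets $S_\xi$, $\xi<\chi$, and apply Lemma 10 to each of them.

We choose $h_\delta$ by induction on $\delta$. If $C_\delta=\emptyset$, let $h_\delta=\nu_\delta$. Otherwise let $(\gamma_j)_{j<\mu}$ enumerate $C_\delta$ increasingly. For finite $r\subseteq S\cap\delta$ and a tuple $x$ of $N_r$, let $K(r,x)$ be the set of those $j<\mu$ for which $r\subseteq\gamma_j$ and the following holds:

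> for some $n$, some pair from $E_{\gamma_{j+1}}$ is $n$-separated by $x$ but by no tuple of $D_{\gamma_j}(r)$.

These sets depend only on $h\restriction\delta$, and there are at most $\chi$ of them. A set of power $\le2^\sigma$ contains a tail of at most $\mu$ sequences in $\mu^\omega$. On the other hand, there are $\mu^\omega=2^\mu>\chi$ strictly increasing sequences $(j_n)$ with $\gamma_{j_n}\ge\nu_\delta(n)$ for all $n$. Choose one that has no tail in any $K(r,x)$ of power $\le2^\sigma$, and put $h_\delta(n)=\gamma_{j_n}$.

For $\alpha<\chi$ let $\Pi_\alpha$ be the set of pairs of tuples from $E_\alpha$. There is a family $\mathcal Q_\alpha$ of at most $\mu^+$ subsets of $\Pi_\alpha$, closed under subsets, such that every subset of $\Pi_\alpha$ of power $\le\mu$ is covered by countably many members. To get it, enumerate $\Pi_\alpha$ in order type $\le\mu^+$, split each initial segment of power $\le\mu$ into countably many pieces of power $<\mu$, and take all subsets of the pieces.

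Call $\beta>\alpha$ *high over $\alpha$* if the following holds for all finite $r\subseteq S\cap\alpha$, all $n$ and all $W\in\mathcal Q_\alpha$: if some tuple of $N_r$ $n$-separates all pairs in $W$, then some tuple of $D_\beta(r)$ does. All sufficiently large $\beta<\chi$ are high over $\alpha$.

**Claim.** If each member of $C_\delta$ is high over the smaller members, then every $K(r,x)$ has power $\le2^\sigma$.

**Proof.** Otherwise take $T\subseteq K(r,x)$ of order type $(2^\sigma)^+$ whose members $j$ have witnessing pairs $\pi_j$ for one and the same $n$. After thinning $T$, we may assume that
$$l^*=\sup\{j+1\mid j\in T\cap l\}<l$$
for every non-minimal $l\in T$.

Cover $\{\pi_j\mid j\in T\cap l\}$ by sets $Q^l_m\in\mathcal Q_{\gamma_{l^*}}$, $m<\omega$. Colour $j<l$ by the least $m$ with $\pi_j\in Q^l_m$. By the Erdős–Rado theorem there is a homogeneous $T'\subseteq T$ of power $\sigma^+$.

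For non-minimal $l\in T'$, the set $\{\pi_j\mid j\in T'\cap l\}$ is in $\mathcal Q_{\gamma_{l^*}}$, and $x$ $n$-separates all its members. Hence some tuple $x_l$ of $D_{\gamma_l}(r)$ does too. By the choice of $\pi_j$, the tuple $x_l$ does not $n$-separate $\pi_j$ for $j\ge l$. So the tuples $(\pi_l,x_l)$ satisfy the hypothesis of Fact 3 (ii) in $N_S$, a contradiction. $\square$ Claim

For $A\subseteq\chi$ let $X_A=\bigcup_{\xi\in A}S_\xi$. Suppose $\xi\in B\setminus A$ and $f:N_{X_B}\cong N_{X_A}$. There is a club $C$ of limit ordinals $\beta$ such that:

1. $\beta$ is high over every smaller ordinal;
2. $f$ maps $N_{X_B}\cap E_\beta$ onto $N_{X_A}\cap E_\beta$;
3. $d(t,i)$ lies in $E_\beta$ whenever the entries of $t$ and $i$ are $<\beta$.

Choose $\delta\in S_\xi$ with $\emptyset\ne C_\delta\subseteq C$. By Lemma 8 (iv), $f(e_\delta)$ has the same type over $E_\delta$ as some $x$ in $N_r$, where $r\subseteq X_A\cap\delta$ is finite.

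Let $n$ be so large that $r\subseteq\gamma_{j_n}$, and put $\alpha=\gamma_{j_n}$ and $\beta=\gamma_{j_n+1}$. The pair $\pi_{\delta,n}$ lies in $E_\beta$, and by Lemma 8 (ii) no tuple of $E_\alpha$ $n$-separates it. So $f(\pi_{\delta,n})$ lies in $E_\beta$, and no tuple of $D_\alpha(r)\subseteq N_{X_A}\cap E_\alpha$ $n$-separates it. But $x$ does. Hence $j_n\in K(r,x)$ for all large $n$. By the Claim, this contradicts the choice of $h_\delta$. $\square$

For Theorem 1 it remains to find the cardinals. Let $\rho\ge\sigma$ and $\mu=\beth_{\omega_1}(\rho)$, so that $\mu^\omega=\mu$. The cardinals $\vartheta=\beth_\alpha(\rho)$, for limit $\alpha<\omega_1$, are strong limits of cofinality $\omega$ and form a club of $\mu$. If one of them has $2^\vartheta>\vartheta^{++}$, then $\chi=\vartheta^{++}$ satisfies (b). Otherwise $2^\mu\le\mu^{++}$ by Fact 3 (iii), and $\chi=2^\mu$ satisfies (a). Lemmas 9 and 11 give the rest. $\square$ Theorem 1.

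We turn to Theorem 2, and drop the notation of the construction above.

**12 Fact.**

*(i) (Jensen's global square; see [De].) In $L$ there is a definable sequence of clubs $C_\beta\subseteq\beta$, for singular limit ordinals $\beta$, such that $\mathrm{otp}(C_\beta)<\beta$, and each limit point $\gamma<\beta$ of $C_\beta$ is singular and satisfies $C_\gamma=C_\beta\cap\gamma$.*

*(ii) (Jensen's covering theorem; see [De].) If $0^\#$ does not exist and $\delta>2^\omega$ is a cardinal of cofinality $\omega$, then $\delta^\omega=\delta^+$ and $\square_\delta$ holds.*

*(iii) ([To] §7.3.) If $\square_\delta$ holds, there is $\rho:[\delta^+]^2\to\delta$ such that for $\alpha<\beta<\gamma$,*
$$\rho(\alpha,\gamma)\le\max\{\rho(\alpha,\beta),\rho(\beta,\gamma)\},\qquad\rho(\alpha,\beta)\le\max\{\rho(\alpha,\gamma),\rho(\beta,\gamma)\},$$
*and $|\{\beta<\gamma\mid\rho(\beta,\gamma)\le\varepsilon\}|\le|\varepsilon|+\omega$ for $\varepsilon<\delta$.*

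Assume that $L$ has no $\alpha$-Mahlo cardinal. In particular $0^\#$ does not exist. For $\delta$ as in (ii), take $(\delta_n)$ cofinal in $\delta$ and put $A^\gamma_n=\{\gamma\}\cup\{\beta<\gamma\mid\rho(\beta,\gamma)\le\delta_n\}$. Then for $\gamma<\delta^+$,
$$\gamma+1=\bigcup_nA^\gamma_n,\qquad|A^\gamma_n|<\delta,\qquad\beta\in A^\gamma_n\Rightarrow A^\beta_n=A^\gamma_n\cap(\beta+1).\tag{$**$}$$

Working in $L$, we extend the sequence of (i) to all ordinals. Let $C_{\beta+1}=\{\beta\}$ and $C_\omega=\omega$. For an uncountable successor cardinal $\beta$ put $o(\beta)=0$. For inaccessible $\beta$ put $o(\beta)=1+\varepsilon$, where $\varepsilon<\alpha$ is least such that the $\varepsilon$-Mahlo cardinals are not stationary in $\beta$. In both cases choose a club $C_\beta\subseteq\beta\setminus(\omega+1)$ all of whose regular members $\gamma$ have $o(\gamma)<o(\beta)$.

For each $\zeta=\beth_\zeta>\alpha$ of uncountable cofinality, let $M_\zeta$ be $(V_\zeta,\in)$ expanded by:

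- a well-ordering, and the functions $\beta\mapsto C_\beta$ and $o$;
- constants for the ordinals $\le1+\alpha$ and for all $\omega$-sequences of ordinals $<2^\omega$;
- symbols for all functions and relations definable from these.

The $M_\zeta$ have a common vocabulary, so only a set of quantifier-free types is realized in them. Let $\psi$ say that every finite tuple realizes one of these types. Then $\psi\in L_{\kappa^+\omega}$ for some $\kappa$. Let $\varphi_n(y,x)$ be the predicate "$x$ is an $\omega$-sequence of ordinals and $y=x\restriction n$". For $\zeta>\lambda$, the elements $a_\eta=\eta$ of $M_\zeta$ satisfy $(*)$.

Suppose, towards a contradiction, that $N\models\psi$ contains an indiscernible family $(b_\nu)_{\nu\in\omega^{\le\omega}}$ satisfying $(*)$. Every finitely generated substructure of $N$ is isomorphic to an elementary substructure of some $M_\zeta$. So we may reason about finitely many elements of $N$ as about actual sets.

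Fix $\eta=(1,1,1,\dots)$, and let $H$ be the substructure generated by $b_\eta$. For $e=F(b_\eta)\in H$, where $F$ is a term, and for $\nu\in\omega^\omega$, put $e^\nu=F(b_\nu)$. Call $e$ *old* if $e^\nu=e$ for all $\nu$ sufficiently near $\eta$ in the product topology, and *new* otherwise. The old elements form a substructure. By $(*)$, each $b_\eta(n)$ is old and $b_\eta$ is new. Let $D$ be generated by the old elements and the $b_\nu$, $\nu\in\omega^\omega\setminus\{\eta\}$.

**13 Lemma.**

*(i) If $e\in H$ and $d\in D$, then $(e^\nu,d)$ and $(e,d)$ have the same quantifier-free type for all $\nu$ sufficiently near $\eta$. In particular, every element of $H\cap D$ is old.*

*(ii) If $e\in H$ is a new ordinal, then there are $\nu$ arbitrarily near $\eta$ with $e^\nu>e$.*

**Proof.** (i) Write $d$ as a term in old elements and in $b_{\nu_1},\dots,b_{\nu_m}$. If $\nu$ is near enough to $\eta$, then replacing $\eta$ by $\nu$ fixes those old elements and preserves the type of $(\eta,\nu_1,\dots,\nu_m)$ in the tree. Now use indiscernibility. For the last statement take $d=e$.

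(ii) There are $\nu$ arbitrarily near $\eta$ with $e^\nu\ne e$. Suppose $e^\nu<e$. Let $\nu'$ leave $\eta$ at the same level as $\nu$, but on the other side. Then $(\nu,\eta)$ and $(\eta,\nu')$ have the same type in the tree, so $e<e^{\nu'}$. $\square$

Since $H$ is well-founded, we can choose a new $\omega$-sequence $x\in H$ of old ordinals for which $\delta=\sup_m(x(m)+1)$ is least possible. Constants are old, so $\delta>2^\omega$.

Also $\delta$ is a limit ordinal. Indeed, suppose $x$ had a largest entry. Replacing its occurrences by $0$ gives an old sequence, by minimality. Then $x$ is definable from that sequence, the largest entry and a subset of $\omega$, all of which are old. So $x$ would be old.

**14 Lemma.** *$\delta$ is new.*

**Proof.** Assume $\delta$ is old. Composing $x$ with the least bijection from $\delta$ to $|\delta|$ gives a new sequence of old ordinals. So by minimality $\delta$ is a cardinal, and its cofinality is $\omega$. The least enumeration $(x_\gamma)_{\gamma<\delta^+}$ of the $\omega$-sequences from $\delta$ is old, and so is the least system $(A^\gamma_n)$ satisfying $(**)$.

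Let $\gamma$ be least with $x=x_\gamma$. It is new. By Lemma 13 choose $\nu$ with $\gamma<\gamma^\nu<\delta^+$, and choose $n$ such that $\gamma$ belongs to $A=A_n^{\gamma^\nu}$. Notice that $A\in D$. Let $\beta_m$ be the least $\beta\in A$ with $x_\beta\restriction m=x\restriction m$, and put
$$y(m)=\mathrm{otp}(A\cap\beta_m).$$

We have $\beta_m\le\gamma$ and $A\cap(\gamma+1)=A^\gamma_n$. So the sequence $y$ can be defined without $\nu$, and $y\in H$. Each $y(m)$ is in $D$, since $x\restriction m$ is old. Hence each $y(m)$ is old. Moreover $\sup_m(y(m)+1)\le\mathrm{otp}(A)<\delta$, so $y$ is old by minimality.

But $x$ is definable from $y$, $A$ and $\delta$. So $x\in H\cap D$, contradicting Lemma 13 (i). $\square$

**15 Lemma.** *Let $C$ be either the class of all ordinals or a set $C_\gamma$ with $\gamma\in D$ and $\delta\in C_\gamma$. Then there is $\beta\in D\cap C$ which is regular in $L$ and satisfies $\delta\in C_\beta$.*

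**Proof.** By Lemmas 13 and 14, choose $\nu$ such that $\beta_0=\delta^\nu$ is in $C$ and is greater than $\delta$. As long as $\sup(C_{\beta_l}\cap\delta)<\delta$, let $\beta_{l+1}$ be the largest member of $C$ which is at most $\min(C_{\beta_l}\setminus\delta)$. It exists because $C$ is closed and contains $\delta$, and we have $\delta\le\beta_{l+1}<\beta_l$. So after finitely many steps we reach $\beta\in C$ with $\sup(C_\beta\cap\delta)=\delta$.

Some $x(m)$ exceeds $\sup(C_{\beta_l}\cap\delta)$ for all the earlier steps $l$. In these steps $\delta$ can be replaced by the old ordinal $x(m)$. Therefore $\beta\in D$. Since $\delta$ is new, $\beta\ne\delta$, and so $\delta$ is a limit point of $C_\beta$ and belongs to it.

Suppose $\beta$ is singular in $L$. Then $C_\delta=C_\beta\cap\delta$ and $\mathrm{otp}(C_\delta)<\delta$. Put
$$y(m)=\mathrm{otp}(C_\delta\cap x(m))=\mathrm{otp}(C_\beta\cap x(m)).$$
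The first expression shows that $y\in H$. The second shows that each $y(m)$ is in $D$, and hence old. By the minimality of $\delta$, $y$ is old. But $\delta$ is the element of $C_\beta$ in position $\sup_m y(m)$. So $\delta\in H\cap D$, contradicting Lemma 14. $\square$

Apply Lemma 15 to the class of all ordinals to get $\beta^0$, and then repeatedly to $C_{\beta^l}$ to get $\beta^{l+1}$. Each $\beta^{l+1}$ is regular in $L$ and belongs to $C_{\beta^l}$, so $o(\beta^{l+1})<o(\beta^l)$. Every value of $o$ in $N$ is named by the constant for an ordinal $\le1+\alpha$. We obtain an infinite decreasing sequence of actual ordinals, a contradiction. $\square$ Theorem 2.
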